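\documentclass[11pt]{article}
\usepackage{amsfonts,amssymb,amsthm,amsmath}
\usepackage{enumerate}

\newcommand{\N}{\mathbb N}
\newcommand{\R}{\mathbb R}
\newcommand{\Rn}{\R^n}
\newcommand{\Sn}{S^{n-1}}
\newcommand{\CV}{\operatorname{Conv_{sc}}(\Rn,\R)}
\newcommand{\CVo}{\operatorname{Conv_{sc}}(\R,\R)}
\newcommand{\SL}{\operatorname{SL}}
\newcommand{\SLn}{\SL(n)}
\newcommand{\oZ}{\operatorname{Z}}
\newcommand{\oY}{\operatorname{Y}}
\newcommand{\bZ}{\overline{\operatorname{Z}}}
\newcommand{\bY}{\overline{\operatorname{Y}}}
\newcommand{\F}{\mathcal F}
\newcommand{\one}{\mathbf 1}
\newcommand{\e}{\varepsilon}
\newcommand{\epi}{\operatorname{epi}}
\newcommand{\conv}{\operatorname{conv}}
\newcommand{\sgn}{\operatorname{sgn}}
\newcommand{\interior}{\operatorname{int}}
\renewcommand{\d}{\,\mathrm{d}}

\newtheorem{lemma}{Lemma}[section]
\newtheorem{theorem}[lemma]{Theorem}
\newtheorem*{dualtheorem}{Theorem 1.4*}
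\newtheorem*{lemmaA}{Lemma A}
\theoremstyle{remark}
\newtheorem{remark}[lemma]{Remark}
\newtheorem*{remark*}{Remark}

\title{Real-Valued $\SLn$ Invariant Valuations\\ on Super-Coercive Convex Functions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
For $n\geq3$, the continuous, $\SLn$ invariant valuations on finite, super-coercive, convex functions on $\Rn$ are determined, assuming neither non-negativity nor translation invariance. Each of them is the sum of a function of the minimum, a function of the value at the origin, and two averages of one-dimensional valuations over lines. This fails in the plane. For all $n\geq2$, the translation invariant ones are listed explicitly. Among them are conditionally convergent analogs of volume that do not extend to coercive functions.
\bigskip

{\noindent
{\bf 2020 AMS subject classification:} 52B45 (26B25, 52A20, 52A41).\\
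{\bf Keywords:} valuations, convex functions, super-coercive, $\SLn$ invariance, homogeneous decomposition.}
\end{abstract}

\section{Introduction and Main Results}

Volume is additive under cutting and is unchanged by linear maps of determinant one. It is an old problem to find all quantities that share these two features. A real function $\varphi$ on a family of convex bodies (non-empty, compact, convex sets) in $\Rn$ is a \emph{valuation} if
$$\varphi(K\cup L)+\varphi(K\cap L)=\varphi(K)+\varphi(L)$$
as soon as all four sets belong to the family. By a theorem of Blaschke \cite{blaschke}, the Euler characteristic and the volume $V_n$ span the continuous valuations that are $\SLn$ and translation invariant. If one gives up translations and considers bodies $K$ with $0\in\interior K$, there is a third example, the volume of the polar body $K^*=\{y: x\cdot y\le1\text{ for all }x\in K\}$. Ludwig \cite{ludwig} characterized it under a homogeneity assumption, which Haberl and Parapatits \cite{hp_centro} removed. We need the following version of their theorem, in which $\mathcal P^n_{(o)}$ is the space of convex polytopes with the origin as an interior point.

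\begin{theorem}[\cite{hp_moments}, Theorem 1.4]\label{thm:hp}
For $n\geq2$, a map $\varphi:\mathcal P^n_{(o)}\to\R$ is a Borel measurable, $\SLn$ invariant valuation if and only if there are $c_0,c_1,c_2\in\R$ such that $\varphi(P)=c_0+c_1V_n(P)+c_2V_n(P^*)$ for every $P\in\mathcal P^n_{(o)}$.
\end{theorem}

This paper deals with the corresponding question on
$$\CV=\Big\{u:\Rn\to\R\,:\,u\text{ is convex and }\lim_{|x|\to\infty}u(x)/|x|=+\infty\Big\},$$
the space of finite, \emph{super-coercive}, convex functions with the topology of pointwise convergence. The part of polarity is taken by the \emph{Legendre transform} $u^*(y)=\sup_x(x\cdot y-u(x))$. Write $\vee$ and $\wedge$ for pointwise maximum and minimum. A map $\oZ:\CV\to\R$ is a \emph{valuation} if
$$\oZ(u\vee v)+\oZ(u\wedge v)=\oZ(u)+\oZ(v)$$
whenever $u\wedge v$ is convex. It is \emph{$\SLn$ invariant} or \emph{translation invariant} if $\oZ(u\circ\phi)=\oZ(u)$ for all $\phi$ in the respective group, and \emph{dually translation invariant} if it is unchanged when a linear function is added to $u$. It is \emph{homogeneous of degree $p$} if $\oZ(u_\lambda)=\lambda^p\oZ(u)$ for $\lambda>0$, where $u_\lambda(x)=u(x/\lambda)$.

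Colesanti, Ludwig and Mussnig \cite{clm} proved a version of Blaschke's theorem for non-negative valuations on coercive convex functions. Mussnig found a functional polar volume on finite coercive functions \cite{mussnig_adv} and then treated $\CV$.

\begin{theorem}[\cite{mussnig_sc}, Theorem 1.3]\label{thm:mussnig}
For $n\geq2$, every continuous, $\SLn$ and translation invariant valuation $\oZ:\CV\to[0,\infty)$ has the form
$$\oZ(u)=\zeta_0(\min u)+\int_{\Rn}\zeta_1\big(u(x)\big)\d x+\int_{\Rn}\zeta_2\big(\nabla u^*(x)\cdot x-u^*(x)\big)\d x,$$
where $\zeta_0,\zeta_1,\zeta_2$ are continuous, $\zeta_1,\zeta_2\geq0$, $\int_0^\infty t^{n-1}\zeta_1(t)\d t<\infty$, and $\zeta_2(t)=0$ for large $t$. Every such triple with $\zeta_0\geq0$ occurs.
\end{theorem}

Concerning the sign of $\zeta_0$, see Remark~\ref{re:sign}. Theorem~\ref{thm:mussnig} has two hypotheses that Theorem~\ref{thm:hp} does not have, namely non-negativity and translation invariance. The later classifications on convex functions known to us all prescribe the behavior under some kind of translation. This applies to the functional Hadwiger theorem \cite{clm_hadwiger}, to the results on $\SLn$ equivariant and contravariant transforms \cite{hk,li}, and to the characterization of functional affine surface areas \cite{baeta}.

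We remove both hypotheses. For $x\in\Rn\setminus\{0\}$ define $u|_x\in\CVo$ by $u|_x(r)=u(rx)$. A valuation on $\CVo$ is \emph{even} if it is invariant under $r\mapsto-r$. Integrals over the unit sphere $\Sn$ refer to its surface measure.

\begin{theorem}\label{thm:main}
For $n\geq3$, a map $\oZ:\CV\to\R$ is a continuous and $\SLn$ invariant valuation if and only if there are continuous functions $\alpha,\beta:\R\to\R$ and continuous, even valuations $\mu,\nu:\CVo\to\R$, both homogeneous of degree $n$, such that
\begin{equation}\label{eq:main}
\oZ(u)=\alpha(\min u)+\beta\big(u(0)\big)+\int_{\Sn}\mu(u|_\theta)\d\theta+\int_{\Sn}\nu(u^*|_\theta)\d\theta
\end{equation}
for every $u\in\CV$. The valuations $\mu,\nu$ are unique, and $\alpha,\beta$ are unique up to moving a constant from one to the other.
\end{theorem}

The integrals correspond to the formulas for $V_n(K)$ and $V_n(K^*)$ in polar coordinates. In particular, $\SLn$ invariance alone forces $\oZ$ to split into parts of degrees $0$, $n$ and $-n$. The bound $n\geq3$ is sharp: in the Appendix we construct continuous, $\SL(2)$ invariant valuations that have no such splitting.

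For translation invariant valuations the answer is explicit and includes the plane. Say that a continuous $\zeta:\R\to\R$ has \emph{bounded partial moments} if
$$\sup_{T>0}\Big|\int_0^Tt^{n-1}\zeta(t)\d t\Big|<\infty.$$

\begin{theorem}\label{thm:transl}
For $n\geq2$, a map $\oZ:\CV\to\R$ is a continuous, $\SLn$ and translation invariant valuation if and only if there are continuous functions $\zeta_0,\zeta_1,\zeta_2:\R\to\R$, where $\zeta_1$ has bounded partial moments and $\zeta_2(t)=0$ for large $t$, such that
\begin{equation}\label{eq:transl}
\oZ(u)=\zeta_0(\min u)+\lim_{T\to\infty}\int_{\{u\leq T\}}\zeta_1\big(u(x)\big)\d x+\int_{\Rn}\zeta_2\big(\nabla u^*(x)\cdot x-u^*(x)\big)\d x
\end{equation}
for every $u\in\CV$.
\end{theorem}

The moment of $\zeta_1$ need not exist, even as an improper integral. Thus \eqref{eq:transl} contains more than differences of the valuations in Theorem~\ref{thm:mussnig}. Unlike those, the new valuations need not extend continuously to finite coercive functions (Remark~\ref{re:new}). The Legendre transform gives a dual statement.

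\begin{dualtheorem}
For $n\geq2$, a map $\oZ:\CV\to\R$ is a continuous, $\SLn$ and dually translation invariant valuation if and only if there are $\zeta_0,\zeta_1,\zeta_2$ as in Theorem~\ref{thm:transl} such that
$$\oZ(u)=\zeta_0\big(u(0)\big)+\lim_{T\to\infty}\int_{\{u^*\leq T\}}\zeta_1\big(u^*(x)\big)\d x+\int_{\Rn}\zeta_2\big(\nabla u(x)\cdot x-u(x)\big)\d x$$
for every $u\in\CV$.
\end{dualtheorem}

\begin{remark*}
The one-dimensional valuations $\mu$ and $\nu$ are the free parameters in Theorem~\ref{thm:main}, and we claim no integral formula for them. They form a large class. For example, $\mu(w)=\frac12\int_\R\zeta(w(r),rw'(r))|r|^{n-1}\d r$ produces $\int_{\Rn}\zeta(u,x\cdot\nabla u)\d x$. Here $\zeta$ can be any continuous function with compact support, but discontinuous integrands occur as well, as in $V_n(\{x:x\cdot\nabla u(x)\leq1\})$. The classification in the plane without translation invariance is left open.
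\end{remark*}

Theorem~\ref{thm:hp} is the only classification that we use. The idea of applying it to functions with conical epigraphs comes from \cite{clm,mussnig_adv}. We reach such functions by extending $\oZ$ to polytopes in $\R^{n+1}$ without vertical facets and decomposing these into pyramids. When translations are not available, Theorem~\ref{thm:hp} is applied in dimension $n-1$.

\section{Convex Functions}

Let $n\geq1$. We write $B^n$ for the unit ball, $\omega_n$ for the measure of $\Sn$, $\one_A$ for the characteristic function of $A$, and $t_+=\max\{t,0\}$. A point $(x,s)\in\Rn\times\R$ has \emph{height} $s$ and projection $\pi(x,s)=x$. The line $\{0\}\times\R$ is the \emph{axis}. Hyperplanes parallel to it are \emph{vertical}, and sets of constant height are \emph{horizontal}. Maps of $\Rn$ act on $\R^{n+1}$ through the first component. We write $u\sim v$ if $u=v$ outside a compact set. Note that $u\vee\ell\sim u$ if $u\in\CV$ and $\ell$ is affine. Pointwise convergence of finite convex functions is locally uniform. For this and other basic facts, see \cite{rockafellar,rw,schneider}.

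\begin{lemma}[\cite{rw}, Theorems 11.8 and 11.34; \cite{clm_hess}, Lemma 3.4 and Proposition 3.5]\label{le:dual}
The Legendre transform is a continuous involution of $\CV$. If $u\wedge v$ is convex, then $(u\wedge v)^*=u^*\vee v^*$ and $(u\vee v)^*=u^*\wedge v^*$.
\end{lemma}

Hence $\oZ^*(u)=\oZ(u^*)$ is a continuous, $\SLn$ invariant valuation if $\oZ$ is. Passing to $\oZ^*$ changes the sign of the degree and exchanges the two kinds of translation invariance.

Let $n\geq2$. If $h$ is continuous on $\Rn\setminus\{0\}$ and positively homogeneous of degree $-n$, and if $\phi\in\SLn$, then changes of variables give
\begin{equation}\label{eq:sphere}
\int_{\Sn}h(\phi\theta)\d\theta=\int_{\Sn}h(\theta)\d\theta,\qquad\int_{\Sn\cap\{\theta_n>0\}}h(\theta)\d\theta=\int_{\R^{n-1}}h(\xi,1)\d\xi.
\end{equation}

We also need Groemer's extension theorem.

\begin{theorem}[\cite{groemer}; see \cite{schneider}, Section 6.2]\label{thm:groemer}
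Let $\varphi$ be a continuous valuation on the convex bodies in $\R^d$. If $\sum_ic_i\one_{K_i}=0$ for finitely many convex bodies $K_i$ and integers $c_i$, then $\sum_ic_i\varphi(K_i)=0$.
\end{theorem}

For a convex function $f:\Rn\to\R$, let $\chi_f$ be the characteristic function of $\epi f=\{(x,s):f(x)\leq s\}$. Since $\chi_f\chi_g=\chi_{f\vee g}$, the integer combinations of the $\chi_f$ and the constant $1$ form a ring $\F$. Let $\F_b$ consist of its elements with bounded support. If the support of $F\in\F_b$ lies in $\epi q$ with $q\in\CV$, then $F=F\chi_q$. Therefore $F$ can be written as
\begin{equation}\label{eq:rep}
F=\sum\nolimits_ic_i\chi_{u_i},\qquad u_i\in\CV,\quad c_i\in\mathbb Z.
\end{equation}
Evaluating at a point of large height shows that $\sum_ic_i=0$.

\begin{lemma}\label{le:ae}
If $F\in\F$ vanishes a.e.\ on an open set, then it vanishes on that set.
\end{lemma}
\begin{proof}
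Finite convex functions are continuous. So for small $\e>0$, the function $F$ equals $F(x,s)$ on a neighborhood of $(x,s+\e)$.
\end{proof}

\section{Valuations on Convex Functions}

Let $n\geq2$. We check that the operators in our theorems have the stated properties. For $u\mapsto\beta(u(0))$ this is clear, and two others are known.

\begin{lemma}[\cite{clm}, Lemma 12; \cite{mussnig_adv}, Lemma 4.6]\label{le:known}
Let $\zeta_0,\zeta_2:\R\to\R$ be continuous with $\zeta_2(t)=0$ for large $t$. The first and third terms in \eqref{eq:transl} are continuous, $\SLn$ and translation invariant valuations on $\CV$, homogeneous of degree $0$ and $-n$, respectively.
\end{lemma}

\begin{lemma}\label{le:lines}
If $\mu$ is a continuous valuation on $\CVo$ that is homogeneous of degree $n$, then $\oZ_\mu(u)=\int_{\Sn}\mu(u|_\theta)\d\theta$ is a continuous, $\SLn$ invariant valuation on $\CV$ that is homogeneous of degree $n$.
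\end{lemma}
\begin{proof}
The map $(u,x)\mapsto u|_x$ is jointly continuous and commutes with $\vee$, $\wedge$ and dilations. This gives everything but the invariance. The function $x\mapsto\mu(u|_x)$ is homogeneous of degree $-n$ and $(u\circ\phi)|_\theta=u|_{\phi\theta}$, so the invariance follows from \eqref{eq:sphere}.
\end{proof}

\begin{lemma}\label{le:vol}
If $\zeta$ has bounded partial moments, then $\lim_{T\to\infty}\int_{\{u\leq T\}}\zeta(u(x))\d x$ exists for every $u\in\CV$. It defines a continuous, $\SLn$ and translation invariant valuation that is homogeneous of degree $n$.
\end{lemma}
\begin{proof}
Fix $c\geq\max\{u(0),0\}$. As $(1-c/t)^{n-1}$ is monotone and bounded for $t>c$, the second mean value theorem shows that
$$M_c=\sup_{c<T<T'}\Big|\int_T^{T'}(t-c)^{n-1}\zeta(t)\d t\Big|<\infty.$$
For $t>c$ and $\theta\in\Sn$, let $\rho(t,\theta)$ be the positive solution of $u(\rho\theta)=t$. It is concave and increasing in $t$. With $\partial_t$ denoting the right derivative, it follows that
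$$g(t,\theta)=\Big(\frac{\rho(t,\theta)}{t-c}\Big)^{n-1}\partial_t\rho(t,\theta)$$
is non-negative, non-increasing in $t$, and at most $(\rho(t,\theta)/(t-c))^n$. We use polar coordinates, substitute $t=u(r\theta)$, and apply the second mean value theorem again. For $c<T<T'$ this gives
\begin{equation}\label{eq:tail}
\Big|\int_{\{T<u\leq T'\}}\zeta(u)\d x\Big|\leq M_c\int_{\Sn}g(T,\theta)\d\theta\leq nM_c\frac{V_n(\{u\leq T\})}{(T-c)^n}.
\end{equation}
The right side tends to $0$ as $T\to\infty$ because $u$ is super-coercive. Hence the limit exists.

Let $u_k\to u$ and choose one $c$ for all these functions. For fixed $T>c$, the sets $\{u_k\leq T\}$ are uniformly bounded and $\{u=T\}$ is a null set. By dominated convergence, $\int_{\{u_k\leq T\}}\zeta(u_k)\d x$ and $V_n(\{u_k\leq T\})$ converge to their counterparts for $u$. Together with \eqref{eq:tail}, this proves continuity. The remaining properties hold for each $T$ and pass to the limit.
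\end{proof}

\begin{remark}\label{re:new}
Let $\zeta(t)=t^{1-n}\cos t$ for $t\geq1$. As $T\to\infty$, the functions $|x|\vee(|x|^2-T^2+T)$ converge to $|x|$. By the first inequality in \eqref{eq:tail}, the valuation of Lemma~\ref{le:vol} takes the values $\mathrm{const}+\omega_n\sin T+O(1/T)$ on them. So it has no continuous extension to finite coercive functions.
\end{remark}

\begin{remark}\label{re:sign}
Suppose that \eqref{eq:transl} is non-negative. Dilating $u$ shows that its second and third terms are non-negative. Evaluate the second term at $t+|\cdot|^p$ and the third at $t+(|\cdot|^p)^*$. As $p\to\infty$, the values tend to $V_n(B^n)\zeta_1(t)$, by \eqref{eq:tail}, and to $V_n(B^n)\zeta_2(t)$. Thus $\zeta_1,\zeta_2\geq0$, and Theorem~\ref{thm:transl} implies Theorem~\ref{thm:mussnig}.

The statement in \cite{mussnig_sc} also lists $\zeta_0\geq0$ among the necessary conditions, but this need not hold. Let $\zeta_1=\zeta_2\geq0$ have compact support and equal $1$ on $[0,2]$. Suppose that $t=\min u\in[0,1]$, translate so that $u(0)=t$, and put $K=\{u\leq t+1\}$. If $y\in\interior K^*$, then $u(x)>t+x\cdot y$ for $x\notin K$. So for almost every such $y$ we have $\nabla u^*(y)\in K$ and $\nabla u^*(y)\cdot y-u^*(y)=u(\nabla u^*(y))\in[0,2]$. The last two terms of \eqref{eq:transl} therefore add up to at least $V_n(K)+V_n(K^*)$. This is at least some $c_n>0$, since $V_n(K)V_n(K^*)$ has a positive lower bound \cite[Section 10.7]{schneider}. Hence every continuous $\zeta_0\geq-c_n$ supported in $[0,1]$ gives $\oZ\geq0$. By homogeneity, $\zeta_0$ is determined by $\oZ$.
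\end{remark}

\section{Reduction to Pyramids}

In this section $\oZ:\CV\to\R$ is a continuous valuation. The first two lemmas will also be used for $n=1$. For a related passage between valuations on bodies and on functions, see \cite{ku}.

\begin{lemma}\label{le:ext}
Setting $\bZ(F)=\sum_ic_i\oZ(u_i)$ for $F$ as in \eqref{eq:rep} gives a well defined, additive map $\bZ:\F_b\to\R$. Moreover, let $Q$ be a polynomial with integer coefficients and let $f_{i,k}\to f_i$ be finite convex functions. If the supports of $F_k=Q(\chi_{f_{1,k}},\dots,\chi_{f_{m,k}})$ lie in a fixed compact set, then $F=Q(\chi_{f_1},\dots,\chi_{f_m})$ belongs to $\F_b$ and $\bZ(F_k)\to\bZ(F)$.
\end{lemma}
\begin{proof}
Fix $a>0$. For a convex body $K\subset\R^{n+1}$ define $g_K\in\CV$ by $\epi g_K=K+\epi(a|\cdot|^2)$. If $K\cup L$ is convex, then adding a convex set distributes over $K\cup L$ and $K\cap L$. Hence $K\mapsto\oZ(g_K)$ is a continuous valuation. Suppose that $\sum_ic_i\chi_{u_i}=0$, and put $K_i=\epi u_i\cap RB^{n+1}$ with $R$ large. Theorem~\ref{thm:groemer} gives $\sum_ic_i\oZ(g_{K_i})=0$. As $R\to\infty$, the function $g_{K_i}$ tends to $(u_i^*+|\cdot|^2/(4a))^*\in\CV$, which tends to $u_i$ as $a\to\infty$. Thus $\sum_ic_i\oZ(u_i)=0$, and $\bZ$ is well defined.

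For the second part, $F_k\to F$ a.e. By Lemma~\ref{le:ae}, $F$ is supported in the same compact set. Choose $q\in\CV$ whose epigraph contains this set, expand $F_k\chi_q$, and use the continuity of $\oZ$ in each term.
\end{proof}

If $A$ is bounded and $\one_A=F$ a.e.\ for some $F\in\F$, we put $\bZ(A)=\bZ(F)$. By Lemma~\ref{le:ae} this is unambiguous, and $\bZ$ respects \emph{signed sums}, that is, integer relations between characteristic functions that hold a.e. The extension inherits the invariances of $\oZ$. In particular, if $\oZ$ is $\SLn$ invariant and homogeneous of degree $n$, then
\begin{equation}\label{eq:det}
\bZ(F\circ\phi^{-1})=\det\phi\cdot\bZ(F)\qquad\text{for linear $\phi$ with }\det\phi>0.
\end{equation}

\begin{lemma}\label{le:caps}
If $\oZ(u\vee\ell)=\oZ(u)$ for all $u\in\CV$ and all affine $\ell$, then $\oZ$ is constant. If this is assumed only when $\ell(0)<u(0)$, then $\oZ(u)=\beta(u(0))$ with a continuous function $\beta$.
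\end{lemma}
\begin{proof}
Given $u,v$, write $v=\sup_k\ell_k$ with affine functions $\ell_k<v$. Then
\begin{equation}\label{eq:telescope}
u\vee\ell_1\vee\dots\vee\ell_k\to u\vee v.
\end{equation}
In the first case $\oZ(u)=\oZ(u\vee v)$, and by symmetry $\oZ(u)=\oZ(v)$. In the second case the same argument works if $u(0)=v(0)$, and we put $\beta(t)=\oZ(t+|\cdot|^2)$.
\end{proof}

From now on $n\geq2$. An $(n+1)$-dimensional polytope in $\R^{n+1}$ is \emph{admissible} if it has no vertical facet. Its characteristic function is a.e.\ a product of factors $\chi_\ell$ and $1-\chi_\ell$ with affine $\ell$. So $\bZ$ is defined on it and depends continuously on the facet hyperplanes. By a \emph{pyramid} we mean a set
$$C(x,K;b,c)=\conv\big(\{(x,b)\}\cup(K\times\{c\})\big),$$
where $x\in\Rn$, $b<c$, and $K\subset\Rn$ is an $n$-dimensional polytope. It is admissible exactly if $x$ lies on no facet hyperplane of $K$.

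The next lemma is the decomposition of Lawrence \cite{lawrence} and Varchenko \cite{varchenko} for a simplex.

\begin{lemma}\label{le:flip}
Let $\Delta$ be an admissible simplex with vertices $z_0,\dots,z_{n+1}$ of heights $s_0<\dots<s_{n+1}<c$ and barycentric coordinates $t_0,\dots,t_{n+1}$. Then
$$C_i=\{t_j\leq0\text{ for }j<i,\ \ t_j\geq0\text{ for }j>i,\ \ s\leq c\}$$
is an admissible pyramid with apex $z_i$, and $\one_\Delta=\sum_{i=0}^{n+1}(-1)^i\one_{C_i}$ a.e.
\end{lemma}
\begin{proof}
The conditions on the $t_j$ describe a simplicial cone with apex $z_i$, on which $s-s_i=\sum_{j\neq i}|t_j||s_j-s_i|$. This gives the first claim. Up to null sets, $C_i$ is the disjoint union of $D_i$ and $D_{i+1}$, where $D_i=C_i\cap\{t_i\geq0\}$ and $D_{n+2}=\emptyset$. Since $D_0=\Delta$, the sum telescopes.
\end{proof}

\begin{lemma}\label{le:reduction}
If $\bZ$ vanishes on all admissible pyramids, then $\oZ$ is constant. If it vanishes on those that miss the axis, then $\oZ(u)=\beta(u(0))$ with a continuous function $\beta$.
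\end{lemma}
\begin{proof}
Every admissible polytope $P$ can be dissected into admissible simplices. Indeed, take a barycentric subdivision formed with arbitrary relative interior points of the faces. A facet of one of its simplices either lies in a facet of $P$, or joins the point chosen in $\interior P$ to an $(n-1)$-simplex in a facet of $P$. For a generic choice of that point, none of them is vertical. If $P$ has no horizontal edge, we can also arrange that the vertices of each simplex have distinct heights. In this case $P$ is a signed sum of admissible pyramids by Lemma~\ref{le:flip}.

We prove the second statement. For the first, omit all references to the axis. Let $\Delta$ be an admissible simplex that misses the axis and has no horizontal edge. The hyperplanes $t_j\in\frac1N\mathbb Z$ cut $\Delta$ into translates of $\frac1NP_1,\dots,\frac1NP_{n+1}$. Here $P_m$ is an affine image of $\{t\in[0,1]^{n+2}:\sum_jt_j=m\}$ that does not depend on $N$, and its facets and edges are parallel to facets and edges of $\Delta$. Write each $P_m$ as a signed sum of admissible pyramids. Then $\Delta$ becomes a signed sum of admissible pyramids lying within distance $O(1/N)$ of $\Delta$. For large $N$ they miss the axis, so $\bZ(\Delta)=0$. By continuity and dissection, $\bZ$ vanishes on all admissible polytopes that miss the axis.

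Now let $\ell(0)<u(0)$, and let $f_k$ be maxima of finitely many affine functions that increase to $u$. The sets $\{f_k\leq s\leq\ell\}$ decrease. For large $k$ they are bounded, miss the axis, and are admissible polytopes or null sets. Lemma~\ref{le:ext} gives $\oZ(u)-\oZ(u\vee\ell)=\bZ(\chi_u(1-\chi_\ell))=0$, and Lemma~\ref{le:caps} applies.
\end{proof}

Theorem~\ref{thm:hp} will be used in the following form.

\begin{lemma}\label{le:hp}
Let $d\geq2$. Let $\psi$ be an $\SL(d)$ invariant function on the $d$-dimensional polytopes in $\R^d$ whose facet hyperplanes miss $0$. Suppose that $\psi$ respects signed sums and that, for each $m$, the value $\psi(\{z:y_1\cdot z\leq1,\dots,y_m\cdot z\leq1\})$ is continuous in $(y_1,\dots,y_m)$ wherever this set is bounded. Then there are constants $c_0,c_1$ and numbers $c_2(S)$ such that, for all $S$ and $\lambda>0$,
$$\psi(\lambda S)=c_0\one_S(0)+c_1V_d(S)\lambda^d+c_2(S)\lambda^{-d}.$$
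\end{lemma}
\begin{proof}
The polytopes with at most $m$ facets form a closed subset of $\mathcal P^d_{(o)}$ on which $\psi$ is continuous, as one sees by passing to convergent subsequences of the vertices of the polar bodies. So $\psi$ is a Borel measurable valuation on $\mathcal P^d_{(o)}$, and Theorem~\ref{thm:hp} gives the claim there.

A general $S$ equals $P\setminus(H_1\cup\dots\cup H_k)$ up to a null set, where $P\in\mathcal P^d_{(o)}$ and the $H_i$ are closed half-spaces with $0$ in their interiors. Thus $\one_S=\sum_I(-1)^{|I|}\one_{P\cap\bigcap_{i\in I}H_i}$ a.e., with $I\subseteq\{1,\dots,k\}$. The claim follows since $\sum_I(-1)^{|I|}=\one_S(0)$.
\end{proof}

If $\oZ$ is $\SLn$ invariant, then $K\mapsto\bZ(C(0,K;b,c))$ satisfies these assumptions by Lemma~\ref{le:ext}. So for admissible pyramids with apex on the axis,
\begin{equation}\label{eq:centered}
\bZ\big(C(0,\lambda K;b,c)\big)=\Phi(b,c)\one_K(0)+\gamma(b,c)V_n(K)\lambda^n+c_2(K,b,c)\lambda^{-n}
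\end{equation}
with suitable coefficients.

\section{Classification of Valuations on $\CV$}

Throughout this section $\oZ:\CV\to\R$ is a continuous, $\SLn$ invariant valuation and $n\geq2$. Let $W$ be the space of functions of $\lambda>0$ spanned by $1$, $\lambda^n$ and $\lambda^{-n}$.

Call a pair $(x,K)$ \emph{generic} if $x\neq0$, the line $\R x$ meets each facet hyperplane of $K$ in a single point different from $0$ and $x$, and it misses the affine hulls of all $(n-2)$-faces. Any pair can be made generic by a small translation of $K$ and a small change of $x$.

\begin{lemma}\label{le:eta}
Let $n\geq3$ and $b<c$. For every admissible pyramid, $\lambda\mapsto\bZ(C(\lambda x,\lambda K;b,c))$ belongs to $W$. There is a continuous $\eta:\R\setminus\{0,1\}\to\R$ such that, for generic $(x,K)$, its constant term is
\begin{equation}\label{eq:eta}
\eta(\tau_+)-\eta(\tau_-)\qquad\text{if}\quad K\cap\R x=\{\tau x:\tau_-\leq\tau\leq\tau_+\},
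\end{equation}
and is $0$ if $K\cap\R x=\emptyset$.
\end{lemma}
\begin{proof}
Let $x\neq0$ and let $E\subset\Rn$ be a hyperplane with $E\cap\R x=\{\tau x\}$, where $\tau\notin\{0,1\}$. Regard $E$ as a vector space with origin $\tau x$. For an $(n-1)$-polytope $S\subset E$ whose facet hyperplanes in $E$ miss $\tau x$, put
$$[0,S]=\conv(\{0\}\cup S),\qquad\psi(S)=\bZ\big(C(x,[0,S];b,c)\big).$$
This pyramid is admissible. The function $\psi$ respects signed sums, and by Lemma~\ref{le:ext} it has the continuity property required in Lemma~\ref{le:hp}. It is $\SL(n-1)$ invariant, because each special linear map of $E$ is induced by an element of $\SLn$ that fixes $x$.

Up to an element of $\SLn$, the dilation of $\Rn$ by $\lambda$ is the linear map that fixes $x$ and dilates $E$ by $\lambda^{n/(n-1)}$. Lemma~\ref{le:hp} with $d=n-1$ therefore shows that $\lambda\mapsto\bZ(C(\lambda x,\lambda[0,S];b,c))$ lies in $W$ and has constant term $c_0\one_S(\tau x)$. The group $\SLn$ is transitive on the pairs $(x,E)$ with given $\tau$. So we may write $c_0=\sgn(\tau)\eta(\tau)$. Taking $x=(0,\dots,0,1)$ and $S=[-1,1]^{n-1}\times\{\tau\}$ shows that $\eta$ is continuous.

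If $(x,K)$ is generic, then $\one_K=\sum_S\e_S\one_{[0,S]}$ a.e. Here $S$ runs through the facets of $K$, and $\e_S=1$ if $0$ and $K$ lie on the same side of $S$, while $\e_S=-1$ otherwise. The facet containing $\tau_\pm x$ has $\e_S=\pm\sgn\tau_\pm$. This proves both claims for generic pairs. The first extends by continuity, as $W$ is closed under pointwise limits.
\end{proof}

\begin{lemma}\label{le:decomp}
Suppose that $n\geq3$ or that $\oZ$ is translation invariant. Then $\oZ=\oZ_0+\oZ_++\oZ_-$, where $\oZ_\pm$ is homogeneous of degree $\pm n$ and $\bZ_0$ is invariant under dilations of $\Rn$. The summands are continuous, $\SLn$ invariant valuations, and they are translation invariant if $\oZ$ is.
\end{lemma}
\begin{proof}
By Lemma~\ref{le:eta} or by \eqref{eq:centered}, the function $\lambda\mapsto\bZ(C(\lambda x,\lambda K;b,c))$ is in $W$ for every admissible pyramid. Choose $p_0,p_1,p_2\in W$ such that $p(\lambda)=\sum_ip_i(\lambda)p(2^i)$ for all $p\in W$. For each $\lambda$, the valuation $u\mapsto\oZ(u_\lambda)-\sum_ip_i(\lambda)\oZ(u_{2^i})$ is constant by Lemma~\ref{le:reduction}. Hence $\lambda\mapsto\oZ(u_\lambda)-\oZ(v_\lambda)$ is in $W$ for all $u,v$. In particular, we can define $\oY$ and $\oZ_\pm$ by
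$$\oZ(u_{2\lambda})-\oZ(u_\lambda)=\oY(u)+(2^n-1)\lambda^n\oZ_+(u)+(2^{-n}-1)\lambda^{-n}\oZ_-(u).$$
These are fixed linear combinations of $\oZ(u),\oZ(u_2),\oZ(u_4),\oZ(u_8)$, so they are continuous valuations with the required invariances. Replacing $u$ by a dilate shows that $\oZ_\pm$ has degree $\pm n$.

Put $\oZ_0=\oZ-\oZ_+-\oZ_-$. Then $p(\lambda)=\oZ_0(u_\lambda)-\oZ_0(v_\lambda)$ lies in $W$, and $p(2\lambda)-p(\lambda)=\oY(u)-\oY(v)$ is constant. So $p$ is constant. As $\sum_ic_i=0$ in \eqref{eq:rep}, the map $\bZ_0$ is dilation invariant.
\end{proof}

We first treat $\oZ_0$. The idea is to cut many pyramids of equal value from one epigraph while hardly changing it.

\begin{lemma}\label{le:bumps}
If $n\geq3$ and $\bZ$ is dilation invariant, then the function $\eta$ of Lemma~\ref{le:eta} is constant on $(0,1)$ and on $(1,\infty)$.
\end{lemma}
\begin{proof}
Now \eqref{eq:eta} is the value of $\bZ$ on the pyramid. By continuity, this holds for every admissible pyramid such that $\R x$ meets $\interior K$ and $\tau_\pm\notin\{0,1\}$.

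Fix $\tau>0$ with $\tau\neq1$. Put $\sigma=\sgn(\tau-1)$ and $t=\min\{1,\tau\}$. For small $\e>0$ let
$$\tau'=\tau-\sigma\e,\qquad a=\frac{c-b}{|\tau-1|},\qquad a'=\frac{c-b}{|\tau'-1|}>a,\qquad k=\Big\lfloor\sqrt{t/(16n\e)}\Big\rfloor,$$
and consider the convex function
$$h(x)=\sigma x_n+\frac1{2nk}\sum_{i=1}^{n-1}\sum_{l=1}^k\Big|x_i-\frac lkx_n\Big|.$$
For $j\in\{1,\dots,k\}^{n-1}$ put $p_j=(j/k,1)$, so that $\frac12\leq\sigma h(p_j)\leq\frac32$. Write $x=x_np_j+(z_j(x),0)$. The cones $U_j=\{x:\|z_j(x)\|_1<x_n/(2k)\}$ are pairwise disjoint. Replace each term of $h$ with $l\neq j_i$ by $\sgn(j_i-l)(x_i-\frac lkx_n)$. This yields a function
$$h_j(x)=y_j\cdot x+\frac{\|z_j(x)\|_1}{2nk}$$
with $h_j\leq h$ everywhere and $h_j=h$ on $U_j$. The first $n-1$ coordinates of $y_j$ have modulus at most $1/(2n)$. Define
$$\ell_j(x)=b+a'(y_j\cdot x-\sigma),\qquad A_j=\big\{(x,s):b+a(h_j(x)-\sigma)\leq s\leq\ell_j(x)\wedge c\big\}.$$

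Let $(x,s)\in A_j$, and put $L=y_j\cdot x-\sigma$ and $H=h_j(x)-\sigma$. From $aL\leq aH\leq a'L$ and $aH\leq c-b$ we get
$$0\leq L\leq H\leq|\tau-1|,\qquad H-L\leq(1-a/a')H\leq\e.$$
So $\sigma y_j\cdot x$ lies between $1$ and $\tau$, and $\|z_j(x)\|_1\leq2nk\e\leq t/(8k)$. It follows that $|y_j\cdot x-x_nh(p_j)|\leq t/4$, and hence $t/2\leq x_n\leq2\tau+4$. Therefore $x\in U_j$. Thus the $A_j$ are disjoint and lie in a compact set independent of $\e$, and $h_j$ may be replaced by $h$ in their definition. With $f=b+a(h-\sigma)$ and $g=f\vee\max_j\ell_j$ we obtain
\begin{equation}\label{eq:bumps}
\sum\nolimits_j\one_{A_j}=(\chi_f-\chi_g)(1-\chi_c)\quad\text{a.e.}
\end{equation}

Let $q_j=\sigma p_j/h(p_j)$. Apart from $s\leq c$, the inequalities defining $A_j$ describe a cone with apex $(q_j,b)$. So $A_j=C(q_j,K_j;b,c)$ is an admissible pyramid, where $K_j=\{x:h_j(x)\leq\sigma\tau,\ y_j\cdot x\geq\sigma\tau'\}$. The line $\R q_j$ meets $\interior K_j$ and crosses the boundary of $K_j$ at $\tau q_j$ and $\tau'q_j$. Hence the value of $\bZ$ on \eqref{eq:bumps} is $\sigma k^{n-1}(\eta(\tau)-\eta(\tau'))$.

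Let $\e\to0$ along any sequence. The functions $h$ vanish at $0$ and are uniformly Lipschitz, and $0\leq g-f\leq(a'-a)|h-\sigma|$. So along a subsequence $f$ and $g$ converge to the same finite convex function. Lemma~\ref{le:ext} now shows that $k^{n-1}(\eta(\tau)-\eta(\tau'))\to0$. Since $k^{n-1}\geq k^2$ and $k^2\e$ has a positive limit,
$$\eta(\tau)-\eta(\tau-\sigma\e)=o(\e).$$
Thus the continuous function $\eta$ has right derivative $0$ throughout $(0,1)$ and left derivative $0$ throughout $(1,\infty)$. It is therefore constant on both intervals.
\end{proof}

\begin{lemma}\label{le:zero}
Suppose that $n\geq3$ or that $\oZ$ is translation invariant. If $\bZ$ is dilation invariant, then $\oZ(u)=\alpha(\min u)+\beta(u(0))$ with continuous $\alpha,\beta$.
\end{lemma}
\begin{proof}
There are numbers $\Phi(b,c)$ such that
\begin{equation}\label{eq:Phi}
\bZ\big(C(x,K;b,c)\big)=\Phi(b,c)\one_K(x)
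\end{equation}
for all admissible pyramids that miss the axis. In the translation invariant case this follows from \eqref{eq:centered}. For $n\geq3$ it follows from Lemmas~\ref{le:eta} and~\ref{le:bumps} and continuity, since such pyramids have $\tau_\pm>0$. The pyramids $\{b+\|x-x_0\|_\infty\leq s\leq c\}$ with $|x_0|$ large show that $\Phi$ is continuous and that $\Phi(b,c)\to0$ as $b\to c$.

Let $b_0<b_1<c<c'$. Take a simplex $\Delta$ as in Lemma~\ref{le:flip} with $s_0=b_0$ and $s_1=b_1$, such that $\pi z_0$ is an interior point of the convex hull of $\pi z_1,\dots,\pi z_{n+1}$. In the upward direction $t_0$ decreases and all other $t_j$ increase. So the base of $C_i$ contains the point above $z_i$ exactly for $i=0,1$. Translate $\Delta$ horizontally until all the $C_i$, formed with $c$ or with $c'$, miss the axis. Then
$$\Phi(b_0,c)-\Phi(b_1,c)=\bZ(\Delta)=\Phi(b_0,c')-\Phi(b_1,c').$$
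Hence $\alpha(b)=\Phi(b,c)-\Phi(0,c)$ does not depend on $c>\max\{b,0\}$. The function $\alpha$ is continuous, and $\Phi(b_0,c)-\Phi(b_1,c)=\alpha(b_0)-\alpha(b_1)$ whenever $b_0<b_1<c$. Letting $b_1\to c$ gives $\Phi(b,c)=\alpha(b)-\alpha(c)$.

The valuation $u\mapsto\alpha(\min u)$ is translation invariant and of degree $0$, so it also satisfies a formula \eqref{eq:Phi}. Its coefficient is $\alpha(b)-\alpha(c)$, because for $x\in\interior K$ the pyramid is represented by $\chi_u-\chi_{u\vee c}$ with $\min u=b$. Now apply Lemma~\ref{le:reduction} to the difference of the two valuations.
\end{proof}

We turn to degree $n$. The subdivision argument below is modeled on Hadwiger's characterization of volume (see \cite[Section 6.4]{schneider}, and \cite{cc} for convex functions). Since vertical cuts are not available, we use slanted cells.

\begin{lemma}\label{le:top}
If $\oZ$ is homogeneous of degree $n$, then $\oZ=\oZ_\mu$ for a unique continuous, even valuation $\mu$ on $\CVo$ that is homogeneous of degree $n$.
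\end{lemma}
\begin{proof}
\emph{Step 1.} The wedge
$$\Pi=\{(x,s):0<x_i-s\leq x_n\text{ for }1\leq i<n\}$$
lies in $\{x_n>0\}$, and $\one_\Pi\in\F$. A subset of $\Pi$ is bounded if $x_n$ and $s$ are bounded on it. So for $w,\tilde w\in\CVo$ that agree on a half-line $[R,\infty)$ we may put
$$m(w,\tilde w)=\bZ\big(\one_\Pi\cdot(\chi_{w(x_n)}-\chi_{\tilde w(x_n)})\big).$$
This number depends only on the restriction of $\chi_w-\chi_{\tilde w}$ to $\{r>0\}$, and it does so additively. For fixed $R$ it is continuous in $(w,\tilde w)$ by Lemma~\ref{le:ext}.

We claim that $m(w_\lambda,\tilde w_\lambda)=\lambda^nm(w,\tilde w)$. For $\lambda\in\N$, rescale $x_n$. By \eqref{eq:det} this produces a factor $\lambda$, and it replaces $\Pi$ by $\{0<x_i-s\leq\lambda x_n\text{ for }i<n\}$. The latter set is the disjoint union of $\lambda^{n-1}$ images of $\Pi$ under shears $x_i\mapsto x_i+j_ix_n$. So the claim holds for integers, hence for rationals, and by continuity for all $\lambda>0$.

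\emph{Step 2.} For $u\sim v$ put
$$\delta(u,v)=\oZ(u)-\oZ(v)-\int_{\Sn}m(u|_\theta,v|_\theta)\d\theta.$$
We show that $\delta(u,v)=0$ if $u=v$ outside a compact subset of $\{x_n>0\}$. For $\e\in[0,1]$ and $\xi\in\R^{n-1}$, let $\phi_{\e,\xi}(x',x_n)=(\e x'+x_n\xi,x_n)$ and
\begin{equation}\label{eq:G}
G(\e,\xi)=\bZ\big(\one_\Pi\cdot(\chi_{u\circ\phi_{\e,\xi}}-\chi_{v\circ\phi_{\e,\xi}})\big).
\end{equation}
Wherever the argument of $\bZ$ is non-zero, $x_n$, $1/x_n$ and $s$ are bounded independently of $(\e,\xi)$, and hence so are $x'$ and $\xi$. By Lemma~\ref{le:ext}, $G$ is continuous with compact support. For $N\in\N$, the sets
$$\phi_{1/N,j/N}\Pi=\{j_ix_n<Nx_i-s\leq(j_i+1)x_n\text{ for }i<n\},\qquad j\in\mathbb Z^{n-1},$$
partition $\{x_n>0\}$. Only finitely many of them meet the support of $\chi_u-\chi_v$. By \eqref{eq:det},
$$\oZ(u)-\oZ(v)=N^{1-n}\sum_jG(1/N,j/N)\longrightarrow\int_{\R^{n-1}}G(0,\xi)\d\xi\qquad(N\to\infty).$$
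We have $G(0,\xi)=m(u|_{(\xi,1)},v|_{(\xi,1)})$. The function $x\mapsto m(u|_x,v|_x)$ is homogeneous of degree $-n$ and vanishes for $x_n\leq0$. So \eqref{eq:sphere} gives $\delta(u,v)=0$.

\emph{Step 3.} We show that $\delta(u,v)=0$ whenever $u\sim v$. Note that $\delta$ is rotation invariant and that $\delta(u,v)+\delta(v,v')=\delta(u,v')$. If $\ell(0)<u(0)$, then the compact convex set $\{u\leq\ell\}$ misses $0$. So $\delta(u,u\vee\ell)=0$ by Step~2. For $u\sim v$, the functions in \eqref{eq:telescope} agree outside a fixed compact set. By continuity, $\delta(u,v)=0$ if $u(0)=v(0)$.

Now let $u(0)=a<b=v(0)$, and put $u'=u\vee(a+k|\cdot|)$. Then $u'\sim u$ and $u'(0)=a$, so $\delta(u,v)=\delta(u',u'\vee b)$. For large $k$, the difference $\chi_{u'}-\chi_{u'\vee b}$ is the characteristic function of $\{a+k|x|\leq s<b\}$. By the homogeneity of $\bZ$ and $m$, the number $\delta(u',u'\vee b)$ is then a constant multiple of $k^{-n}$. Hence $\delta(u,v)=0$.

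\emph{Step 4.} Given $w\in\CVo$, choose an even function $\hat w\in\CVo$ that agrees with $w$ near $+\infty$, and put
$$\mu(w)=\omega_n^{-1}\oZ\big(\hat w(|\cdot|)\big)+m(w,\hat w).$$
By Step~3 for radial functions, this does not depend on $\hat w$. One possible choice is $\hat w(r)=w(|r|)\vee c$ with $c\geq w(0)$. The same $c$ can be used for finitely many functions or along a convergent sequence, and for fixed $c$ this choice commutes with $\vee$, $\wedge$, limits and dilations. So $\mu$ is a continuous valuation that is homogeneous of degree $n$.

Since $\mu(w)-\mu(\tilde w)=m(w,\tilde w)$, Step~3 and Lemma~\ref{le:caps} show that $\oZ-\oZ_\mu$ is constant. By homogeneity it is $0$. Replacing $\mu$ by its even part does not change $\oZ_\mu$.

\emph{Step 5.} For uniqueness, let $\mu$ be even with $\oZ_\mu=0$, and let $\overline\mu$ be its extension from Lemma~\ref{le:ext}. Let $w\in\CVo$, let $\ell$ be affine with $\ell(0)<w(0)$, and put $B=\{(r,s):w(r)\leq s<\ell(r)\}$. By Lemma~\ref{le:caps} and homogeneity, it suffices to show that $\overline\mu(B)=0$. As $\mu$ is even, we may assume that the closure of $B$ lies in $\{r>0\}$.

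Put $A=\Pi\cap\{(x_n,s)\in B\}$ and $A_x=\{(r,s):(rx,s)\in A\}$. Writing $\one_A$ as in \eqref{eq:rep}, we see that $h(x)=\overline\mu(A_x)$ is continuous, even, homogeneous of degree $-n$, and has integral $0$ over $\Sn$. Moreover,
$$A_{(\xi,1)}=B\cap\{\xi_i-1\leq s/r<\xi_i\text{ for }i<n\}.$$
For fixed $\xi$, the non-empty sets $A_{(\xi+j,1)}$ with $j\in\mathbb Z^{n-1}$ thus form a finite partition of $B$. By \eqref{eq:sphere},
\[0=\int_{\R^{n-1}}h(\xi,1)\d\xi=\int_{[0,1)^{n-1}}\sum\nolimits_jh(\xi+j,1)\d\xi=\overline\mu(B).\qedhere\]
\end{proof}

The growth conditions in Theorem~\ref{thm:transl} come from the following observation. For each $u_0\in\CV$ there is $R>0$ such that
\begin{equation}\label{eq:bounded}
\oZ\text{ is bounded on }\{u\in\CV:u=u_0\text{ on }RB^n\}.
\end{equation}
Otherwise $\oZ$ would be unbounded along a sequence converging to $u_0$. We let $w_R(r)=r^2$ for $0\leq r\leq R$ and $w_R(r)=2Rr-R^2$ for $r\geq R$.

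\begin{lemma}\label{le:plus}
If $\oZ$ is translation invariant and homogeneous of degree $n$, then it is the valuation of Lemma~\ref{le:vol} for some $\zeta_1$ with bounded partial moments.
\end{lemma}
\begin{proof}
Repeat Step~2 of the last proof for arbitrary $u\sim v$. In \eqref{eq:G}, use the set $\Pi'=\{0<x_i-s\leq1\text{ for }i\leq n\}$ and the maps $\phi_{\e,\xi}(x)=\e x+\xi$ with $\xi\in\Rn$. Again $G$ is continuous with compact support, and the sets $\phi_{1/N,j/N}\Pi'$, $j\in\mathbb Z^n$, partition $\R^{n+1}$. The Riemann sums $N^{-n}\sum_jG(1/N,j/N)$ give
\begin{equation}\label{eq:local}
\oZ(u)-\oZ(v)=\int_{\Rn}\big(\zeta(u(x))-\zeta(v(x))\big)\d x\qquad(u\sim v),
\end{equation}
where $\zeta(t)=\bZ(\one_{\Pi'}\cdot(\chi_t-\chi_0))$ is continuous and $\zeta(0)=0$.

Take $R$ from \eqref{eq:bounded} for $u_0=|\cdot|^2$, and let $M$ be the bound. For $\rho>R$ and $p\geq2$ put $T=w_R(\rho)$ and $v(x)=T(|x|/\rho)^p$. Let $u$ equal $w_R(|\cdot|)$ on $\rho B^n$ and $v$ elsewhere. This function is convex because $pT/\rho\geq2R$. By \eqref{eq:local} and homogeneity,
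$$\oZ(u)=\int_{\rho B^n}\zeta\big(w_R(|x|)\big)\d x-\int_{\rho B^n}\zeta(v(x))\d x+\rho^nT^{-n/p}\oZ(|\cdot|^p).$$
As $p\to\infty$, the second integral tends to $0$. So $\oZ(|\cdot|^p)$ stays bounded and has a limit point $cV_n(B^n)$. For $\zeta_1=\zeta+c$ we obtain
$$\Big|\int_{\rho B^n}\zeta_1\big(w_R(|x|)\big)\d x\Big|\leq M\qquad\text{for all }\rho>R.$$
Thus $\int_{R^2}^T(t+R^2)^{n-1}\zeta_1(t)\d t$ is bounded in $T$. Since $t/(t+R^2)$ is monotone and bounded, $\zeta_1$ has bounded partial moments by the second mean value theorem. The associated valuation also satisfies \eqref{eq:local}. By Lemma~\ref{le:caps} and homogeneity, it equals $\oZ$.
\end{proof}

\begin{lemma}\label{le:minus}
If $\oZ$ is translation invariant and homogeneous of degree $-n$, then it equals the third term of \eqref{eq:transl} for some continuous $\zeta_2$ that vanishes for large arguments.
\end{lemma}
\begin{proof}
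The valuation $\oY=\oZ^*$ is dually translation invariant and of degree $n$. By \eqref{eq:centered}, $\bY(C(0,K;b,c))=\gamma(b,c)V_n(K)$, and $\gamma$ is continuous by Lemma~\ref{le:ext}.

Let $P$ be an admissible polytope. Each facet $S$ lies in the graph of an affine function $\ell_S$. Put $\e_S=1$ if $P$ lies below this graph and $\e_S=-1$ otherwise. For $a<\min_S\ell_S(0)$, the polytope $P$ is the signed sum of the sets $\conv(\{(0,a)\}\cup S)$ with signs $\e_S$. The shear $(x,s)\mapsto(x,s-\nabla\ell_S\cdot x)$ preserves $\bY$ and maps such a set to $C(0,\pi S;a,\ell_S(0))$. After a small generic translation of $P$, all these pyramids are admissible. By continuity we get, for every admissible $P$,
\begin{equation}\label{eq:facets}
\bY(P)=\sum\nolimits_S\e_S\,\gamma(a,\ell_S(0))\,V_n(\pi S).
\end{equation}
For $P=C(0,[-1,1]^n;b,c)$ this reads $\gamma(b,c)=\gamma(a,c)-\gamma(a,b)$. Hence $\gamma(b,c)=\zeta(-b)-\zeta(-c)$ with a continuous $\zeta$. Since $\sum_S\e_SV_n(\pi S)=0$,
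\begin{equation}\label{eq:facets2}
\bY(P)=-\sum\nolimits_S\e_S\,\zeta(-\ell_S(0))\,V_n(\pi S).
\end{equation}

Write $r=\|x\|_\infty$, and take $R$ from \eqref{eq:bounded} for $\oY$ and $u_0=r^2$. Let $t>0$, $\rho>2$ and $t'=t(\rho-1)/(\rho-2)$. Define
$$g_1(z)=t'(z-2)_+,\qquad g_2(z)=g_1(z)\vee t(z-1)_+.$$
These functions differ exactly on $(1,\rho)$. For $\lambda\geq R$ put $v_i(x)=w_R(r)+g_i(r/\lambda)+(r/\lambda-\rho)_+^2$. The region between the graphs of $v_1$ and $v_2$ is, for large $c$, the difference of the two admissible polytopes $\{2Rr-R^2+g_i(r/\lambda)\leq s\leq c\}$. So \eqref{eq:facets2} gives
$$\frac{\oY(v_1)-\oY(v_2)}{(2\lambda)^n}=(2^n-1)\big(\zeta(R^2)-\zeta(R^2+t)\big)+(\rho^n-2^n)\big(\zeta(R^2+2t')-\zeta(R^2+t)\big).$$
The numerator is bounded as $\lambda\to\infty$, so the right side is $0$. Dividing by $\rho^n$ and letting $\rho\to\infty$ yields $\zeta(R^2+2t)=\zeta(R^2+t)$ for all $t>0$. By continuity, $\zeta_2=\zeta-\zeta(R^2)$ vanishes on $[R^2,\infty)$.

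By Lemmas~\ref{le:dual} and~\ref{le:known}, the valuation $u\mapsto\int_{\Rn}\zeta_2(\nabla u\cdot x-u)\d x$ has all the properties assumed of $\oY$. Evaluating it on $C(0,[-1,1]^n;b,c)$ shows that it has the same function $\gamma$. By \eqref{eq:facets}, Lemma~\ref{le:reduction} and homogeneity, it equals $\oY$.
\end{proof}

\subsection{Proof of Theorem~\ref{thm:main}}
By Lemmas~\ref{le:dual}, \ref{le:known} and~\ref{le:lines}, the right side of \eqref{eq:main} is a continuous, $\SLn$ invariant valuation.

For the converse, decompose $\oZ$ as in Lemma~\ref{le:decomp}. Lemma~\ref{le:zero} applied to $\oZ_0$ gives $\alpha$ and $\beta$. Lemma~\ref{le:top} applied to $\oZ_+$ and $\oZ_-^*$ gives $\mu$ and $\nu$. The homogeneous parts of \eqref{eq:main} are determined by $\oZ$, so $\mu$ and $\nu$ are unique by Lemma~\ref{le:top}. The statement on $\alpha$ and $\beta$ holds because $(\min u,u(0))$ takes every value $(a,b)$ with $a\leq b$.\hfill\qedsymbol

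\subsection{Proof of Theorems~\ref{thm:transl} and 1.4*}
Lemmas~\ref{le:known} and~\ref{le:vol} show that \eqref{eq:transl} has the required properties.

For the converse, decompose $\oZ$ as in Lemma~\ref{le:decomp}. All three parts are translation invariant. Lemma~\ref{le:zero} gives $\oZ_0(u)=\alpha(\min u)+\beta(u(0))$, and translation invariance forces $\beta$ to be constant. This is the first term of \eqref{eq:transl}. The other two come from Lemmas~\ref{le:plus} and~\ref{le:minus}.

Theorem~1.4* follows by applying Theorem~\ref{thm:transl} to $\oZ^*$ and using $\min u^*=-u(0)$.\hfill\qedsymbol

\section*{Appendix}
We show that Theorem~\ref{thm:main} fails for $n=2$, even for non-negative valuations. Let $u\in\operatorname{Conv_{sc}}(\R^2,\R)$. Call $\kappa>0$ a \emph{slope of $u$ at level $t$} if there is $x\in\R^2$ with
\begin{equation}\label{eq:slope}
u(x)=t\qquad\text{and}\qquad u(z)\geq t+\kappa\det(x,z)\quad\text{for all }z\in\R^2.
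\end{equation}
The inequality says that $\kappa\det(x,\cdot)$ belongs to the subdifferential $\partial u(x)$. Slopes can exist only if $\min u\leq t\leq u(0)$.

\begin{lemmaA}
For all but countably many $t\in(\min u,u(0))$ there is exactly one slope $\kappa_u(t)$ at level $t$, and $\kappa_u$ is non-decreasing. For every bounded, continuous $\zeta:(0,\infty)\to\R$,
$$\oZ(u)=\int_{\min u}^{u(0)}\zeta\big(\kappa_u(t)\big)\d t$$
is a continuous, $\SL(2)$ invariant valuation on $\operatorname{Conv_{sc}}(\R^2,\R)$.
\end{lemmaA}
\begin{proof}
Let $\min u<t<u(0)$. The body $K=\{u\leq t\}$ misses $0$. So it has a boundary point $x$ with $\det(x,z)\leq0$ for all $z\in K$, lying on one of the two tangents from $0$. The normal cone of $K$ at $x$ is generated by $\partial u(x)$ \cite[Corollary 23.7.1]{rockafellar}. Hence a slope exists.

Suppose that $(x,t,\kappa)$ and $(x',t',\kappa')$ satisfy \eqref{eq:slope} and that $t<t'$. Then
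$$\kappa\det(x,x')\leq t'-t\leq\kappa'\det(x,x').$$
So $\det(x,x')>0$ and $\kappa\leq\kappa'$. This proves the first statement. The $\SL(2)$ invariance of $\oZ$ is clear.

Let $u_k\to u$, and let $t\in(\min u,u(0))$ be a level at which all these functions have at most one slope. For large $k$, take $(x_k,\kappa_k)$ satisfying \eqref{eq:slope} for $u_k$. The points $x_k$ are bounded and bounded away from $0$. Subgradients are locally uniformly bounded, so the $\kappa_k$ are bounded too. Every limit point $(x,\kappa)$ satisfies \eqref{eq:slope} for $u$, and $\kappa>0$ because $t>\min u$. Thus $\kappa_{u_k}(t)\to\kappa_u(t)$, and $\oZ$ is continuous by dominated convergence.

Let $u\wedge v$ be convex, and put $L_u=\{(x,y,u(x)):y\in\partial u(x)\}$. Then $L_u\cup L_v=L_{u\vee v}\cup L_{u\wedge v}$. Over points with $u(x)\neq v(x)$ this holds because subdifferentials are local. Over the other points it follows from Lemma~\ref{le:dual}, since $y\in\partial u(x)$ means $u^*(y)=x\cdot y-u(x)$. Moreover, the pairs $u,v$ and $u\vee v,u\wedge v$ have the same two values at $0$ and, by Lemma~\ref{le:dual}, the same two minima. Hence for almost every $t$, the two pairs give lists of slopes at level $t$ that have the same length, at most two, and the same set of entries. Such lists agree up to order. Integrating over $t$ proves the valuation property.
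\end{proof}

By \eqref{eq:slope} we have $\kappa_{u_\lambda}=\lambda^{-2}\kappa_u$. Take $\zeta(\kappa)=e^{-\kappa}$ and any $u$ with $u(0)>\min u$. Then $\lambda\mapsto\oZ(u_\lambda)$ is bounded and strictly increasing. It is therefore not a linear combination of $1$, $\lambda^2$ and $\lambda^{-2}$, and $\oZ$ is not of the form \eqref{eq:main}.

\end{document}
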